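\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tW}{\widetilde W}
\newcommand{\vm}{\mathbf m}
\newcommand{\vy}{\mathbf y}
\newcommand{\vu}{\mathbf u}

\begin{document}

\title[Pinching Rates of Canonical Thurston Obstructions]
{Pinching Rates of Canonical Thurston Obstructions for Sub-Hyperbolic Semi-Rational Branched Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate at which the Thurston iteration pinches each curve of the canonical obstruction, for sub-hyperbolic semi-rational and for critically finite branched coverings. We also characterize the canonical obstruction by intersection numbers.
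\end{abstract}

\maketitle

\section{Introduction}

Throughout, $f:\hC\to\hC$ is an orientation-preserving branched covering of degree $d\ge2$, and $P_f$ is the closure of the union of the forward orbits of its critical values. The map is \emph{critically finite} when $P_f$ is finite.

\begin{definition}[\cite{CJ}]
The map $f$ is \emph{sub-hyperbolic semi-rational} if the accumulation set $P_f'$ is finite and non-empty, $f$ is holomorphic near $P_f'$, and every cycle in $P_f'$ is attractive or super-attractive.
\end{definition}

We call $f$ and $g$ \emph{equivalent} if $\phi\circ f=g\circ\varphi$ for homeomorphisms $\phi,\varphi$ that are isotopic rel $P_f$, and that agree and are holomorphic near $P_f'$. This is combinatorial equivalence for critically finite maps, and CLH-equivalence for sub-hyperbolic semi-rational maps. Thurston obstructions are recalled in \S2.

\begin{known}[\cite{DH,CT,ZJ}]\label{A}
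Suppose $f$ is critically finite with a hyperbolic orbifold, or is sub-hyperbolic semi-rational. Then $f$ is equivalent to a rational map exactly when it has no Thurston obstruction.
\end{known}

The following setting covers both classes and is closed under iteration.

\begin{definition}
A \emph{marked covering} is a quasiregular branched covering $f$ together with a set $Q=P_1\cup\overline D$ containing $0,1,\infty$. Here $P_1$ is finite and $D$ is a finite, possibly empty, union of disks $D_i$ with analytic boundaries. We require that
\begin{enumerate}
\item $f(P_1)$ and the critical values of $f$ lie in $P_1\cup D$;
\item there are Jordan disks $D_i^+\supset\overline{D_i}$, with closures disjoint from each other and from $P_1$, such that $f$ is holomorphic on $D^+=\bigcup D_i^+$ and $f(\overline{D^+})\subset D$.
\end{enumerate}
\end{definition}

For a sub-hyperbolic semi-rational map, the sets $D_i^+\setminus\overline{D_i}$ are the shielding rings of \cite{ZJ,ChJ}. For a critically finite map we take $D=\emptyset$. Extra marked points and parabolic orbifolds are allowed.

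Let $T_f$ be the Teichm\"uller space of $\hC$ rel $Q$ and let $\sigma_f$ be the pull-back map. For $x_0\in T_f$ put $x_n=\sigma_f^n(x_0)$. For a non-peripheral curve $\gamma$ in $\hC\setminus Q$, let $l(\gamma,x)$ be the hyperbolic length of its geodesic in the structure $x$. The set
$$
\Gamma_c=\{\gamma\ |\ l(\gamma,x_n)\to0\}
$$
does not depend on $x_0$. The next theorem is due to Pilgrim for critically finite maps, and to Chen and Jiang for sub-hyperbolic semi-rational maps.

\begin{known}[\cite{Pi,ChJ}]\label{B}
Let $f$ be as in Theorem~\ref{A}. If $\Gamma_c$ is empty, then $f$ is equivalent to a rational map. Otherwise $\Gamma_c$ is a Thurston obstruction, called the canonical one.
\end{known}

Later work described the complement of $\Gamma_c$.

\begin{known}[Selinger \cite{Se1}, Bonnot--Yampolsky \cite{BY}, Cheng--Jiang \cite{CgJ}]
Let $f$ be as in Theorem~\ref{A}. In the decomposition of $f$ along $\Gamma_c$, every first-return map with a hyperbolic orbifold is equivalent to a rational map.
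\end{known}

For critically finite maps, Selinger \cite{Se2} also characterized $\Gamma_c$ topologically. Jung \cite{Ju} proved convergence of the rational maps produced by the iteration for a class of obstructed quadratic matings. Ramadas \cite{Ra} related Thurston matrices to the tropical limit of the iteration. With four marked points the problem is one-dimensional and can be studied at a cusp of the moduli space; see, for example, \cite{Pr}. These results leave the following question.

\medskip
\noindent\textbf{Question:} How fast does $l(\gamma,x_n)$ tend to $0$ for $\gamma\in\Gamma_c$?
\medskip

The estimates behind Theorem~\ref{B} show that each step multiplies the vector of reciprocal lengths by the Thurston matrix, up to a bounded error. This is enough when the relevant eigenvalue exceeds $1$. When it equals $1$, all the growth originates in the error, and these estimates do not exclude arbitrarily slow pinching. Eigenvalue $1$ is typical of Levy cycles, and it also occurs without them \cite{ST,Ch}.

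We answer the question in all cases. Write $\delta\to\gamma$ if $\gamma$ is homotopic to a component of $f^{-1}(\delta)$. The strongly connected components of this directed graph on $\Gamma_c$ are called \emph{blocks}. Let $\lambda(B)$ be the spectral radius of the Thurston matrix of a block $B$. For $\gamma\in\Gamma_c$, consider the directed paths in $\Gamma_c$ that end at $\gamma$. Let $\lambda_\gamma$ be the largest $\lambda(B)$ among the blocks they visit. Let $\nu_\gamma$ be the largest number of blocks with $\lambda(B)=\lambda_\gamma$ visited by one such path. We will see that $\lambda_\gamma\ge1$. Put
$$
k_\gamma=\begin{cases}\nu_\gamma-1&\text{if }\lambda_\gamma>1,\\ \nu_\gamma&\text{if }\lambda_\gamma=1.\end{cases}
$$

\begin{theorem}[Main Theorem]\label{main}
Suppose $(f,Q)$ is a marked covering. There is an integer $p\ge1$ such that the following holds for all $\gamma\in\Gamma_c$ and $x_0\in T_f$.
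\begin{itemize}
\item[(a)] The sequence $n^{k_\gamma}\lambda_\gamma^{\,n}\,l(\gamma,x_n)$ has a finite positive limit along each residue class of $n$ modulo $p$.
\item[(b)] If $\lambda_\gamma=1$, then there is a constant $c_\gamma>0$, independent of $x_0$, such that
$$
\lim_{n\to\infty} n^{\nu_\gamma}\,l(\gamma,x_n)=c_\gamma .
$$
\end{itemize}
\end{theorem}

The lengths of all other curves are uniformly bounded below (Proposition~\ref{bounded}). So the length of a curve either stays away from $0$ or is $O(1/n)$. The proof expresses $c_\gamma$ through multipliers and conformal radii of limiting rational maps; see Remark~\ref{constant}.

The same method identifies $\Gamma_c$. Let $i(\cdot,\cdot)$ be the geometric intersection number in $\hC\setminus Q$, and put
$$
I_n(\gamma,\delta)=\sum_{\delta'}\frac{i(\gamma,\delta')^2}{\deg(f^n:\delta'\to\delta)},
$$
where $\delta'$ runs over the components of $f^{-n}(\delta)$.

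\begin{theorem}\label{char}
Suppose $(f,Q)$ is a marked covering, $\Delta$ is an irreducible multi-curve with $\lambda(\Delta)\ge1$, and $\gamma\in\Delta$. Then $\Delta\subset\Gamma_c$ if and only if $I_n(\gamma,\delta)\to0$ for every non-peripheral curve $\delta$. The set $\Gamma_c$ consists of the curves of the multi-curves $\Delta$ with this property and their non-peripheral iterated preimages.
\end{theorem}

To our knowledge, Theorem~\ref{main} is new even for critically finite maps. For those maps Theorem~\ref{char} is an alternative to Selinger's characterization. We know of no earlier topological characterization in the sub-hyperbolic case.

In \S2 we fix notation and treat linear recursions. In \S3 we prove the estimates on short geodesics. In \S4 we construct limit maps on the pieces cut out by $\Gamma_c$, and in \S5 we show that the iteration contracts on all but two types of pieces. In \S6 we bound moduli from above by intersection numbers. The main step is the linear lower bound in \S7. Theorems~\ref{main} and~\ref{char} are proved in \S8 and \S9.

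\section{Thurston obstructions and non-negative matrices}

Curves are simple closed curves in $\hC\setminus Q$, usually taken up to homotopy. A curve is \emph{non-peripheral} if it has at least two points of $Q$ on each side. A \emph{multi-curve} is a set of disjoint, non-homotopic, non-peripheral curves.

Let $a(\gamma,\delta)$ be the sum of $1/\deg(f:\delta'\to\delta)$ over the components $\delta'$ of $f^{-1}(\delta)$ homotopic to $\gamma$. The Thurston matrix of a multi-curve $\Delta$ is $A_\Delta=(a(\gamma,\delta))_{\gamma,\delta\in\Delta}$, and $\lambda(\Delta)$ is its spectral radius. For a given $(f,Q)$ only finitely many matrices occur. The multi-curve is \emph{stable} if it contains all non-peripheral preimages of its curves. A \emph{Thurston obstruction} is a stable multi-curve with $\lambda(\Delta)\ge1$. By an \emph{irreducible obstruction} we mean a multi-curve, stable or not, with $A_\Delta$ irreducible and $\lambda(\Delta)\ge1$.

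We write $\Gamma=\Gamma_c$ and $A=A_\Gamma$. A block is a \emph{source} if no arrow enters it from another block. Expanding $A^n$ along the paths of the graph gives the standard estimate
$$
(A^n\mathbf 1)_\gamma\asymp n^{\nu_\gamma-1}\lambda_\gamma^n
$$
(see \cite{Ro}). Hence replacing $f$ by $f^p$ replaces $\lambda_\gamma$ by $\lambda_\gamma^p$ and does not change $\nu_\gamma$.

If $M$ has positive entries and spectral radius $\lambda_0$, then $\lambda_0^{-n}M^n$ converges exponentially fast to a rank one projection $\Pi$ with positive entries.

\begin{lemma}\label{linear}
Let $M$ have positive entries or be the $1\times1$ zero matrix, and let $\lambda_0$ be its spectral radius. Let $\vm_{n+1}=M\vm_n+\vy_n$. In (1) and (2) assume $\vy_n=n^k\lambda^n(\vy+o(1))$, with $k\ge0$, $\lambda\ge1$, $\vy\ge0$ and $\vy\ne0$.
\begin{enumerate}
\item If $\lambda_0<\lambda$, then $\vm_n/(n^k\lambda^n)\to(\lambda-M)^{-1}\vy$.
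\item If $\lambda_0=\lambda$, then $\vm_n/(n^{k+1}\lambda^n)\to\Pi\vy/((k+1)\lambda)$.
\item If $\lambda_0>1$, $\sum\lambda_0^{-n}\|\vy_n\|<\infty$, the $\vy_n$ are bounded below, and all coordinates of $\vm_n$ tend to $+\infty$, then $\vm_n/\lambda_0^n$ converges.
\end{enumerate}
In each case all coordinates of the limit are positive.
\end{lemma}

\begin{proof}
The limits follow from $\vm_n=M^n\vm_0+\sum_{j<n}M^{n-1-j}\vy_j$. Positivity is clear in (1) and (2). In (3) the limit lies in the image of $\Pi$. For a positive left eigenvector $\vu$ we have $\vu\cdot\vm_{n+1}\ge\lambda_0\,\vu\cdot\vm_n-C$. So $\vu\cdot\vm_n-C/(\lambda_0-1)$, once positive, grows by at least the factor $\lambda_0$ at each step. Thus the limit is positive.
\end{proof}

\section{Teichm\"uller space and short geodesics}

Represent $x_0$ by a Beltrami coefficient $\mu_0$ that vanishes on $Q$. Put $\mu_{n+1}=f^*\mu_n$, and let $\phi_n$ be the normalized quasiconformal map with coefficient $\mu_n$. Then
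$$
g_n=\phi_n\circ f\circ\phi_{n+1}^{-1}
$$
is rational. Put $Q^1=f^{-1}(Q)\supset Q\cup D^+$. The map $g_n$ is a covering from $\hC\setminus\phi_{n+1}(Q^1)$ to $\hC\setminus\phi_n(Q)$. For $n\ge2$, the map $\phi_n$ is conformal on $f^{-1}(D^+)$ with respect to the fixed structure $f^*0$. On $D^+$ this is the standard structure.

The annulus $\{r<|z|<r'\}$ has modulus $\frac1{2\pi}\log(r'/r)$. We use the following standard facts \cite{DH,Hu,Mc}.
\begin{itemize}
\item Disjoint annuli homotopic to a simple closed geodesic of length $l$ have total modulus at most $\pi/l$.
\item Disjoint simple closed geodesics have disjoint collars, of moduli at least $\pi/l-1$.
\item There is a universal $m_*$ such that primitive closed geodesics shorter than $\pi/m_*$ are simple and pairwise disjoint.
\item An annulus of large modulus separating $0$ from $\infty$ contains a round annulus centered at $0$, with a bounded loss of modulus.
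\item A $K$-quasiconformal map changes geodesic lengths by a factor at most $K$.
\end{itemize}

Put $m_n(\gamma)=\pi/l(\gamma,x_n)$. Pulling back preserves the dilatation between two structures. So a change of $x_0$ changes all $m_n(\gamma)$ by a bounded factor, and there is $K=K(x_0)$ with
\begin{equation}\label{step}
K^{-1}m_n(\gamma)\le m_{n+1}(\gamma)\le Km_n(\gamma).
\end{equation}
Pulling back collars gives, for every multi-curve $\Delta$,
\begin{equation}\label{lower}
m_{n+k}|_\Delta\ge A_\Delta^k\,(m_n|_\Delta-\mathbf 1).
\end{equation}
In the same way, using (\ref{step}),
\begin{equation}\label{arrow}
m_n(\gamma)\ge (m_n(\delta)-1)/(dK)\qquad\text{if }\delta\to\gamma .
\end{equation}
Apply (\ref{lower}) to a positive eigenvector. Since only finitely many matrices occur, we get $\beta>0$, independent of $x_0$, such that every irreducible obstruction $\Delta$ satisfies
\begin{equation}\label{persist}
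\min_\Delta m_{n+k}\ge\beta\,(\min_\Delta m_n-1)\qquad(n,k\ge0).
\end{equation}

Let $F$ consist of $P_1$ and three points from each $D_i$, and let $F^1=F\cup f^{-1}(F)$.

\begin{lemma}\label{cut}
Let $(X,E)$ be $(Q,F)$ or $(Q^1,F^1)$. There is $C$ with the following property. Let $n\ge2$, and let $R$ be an annulus with at least two points of $\phi_n(E)$ on each side. Then $R$ contains at most $C$ disjoint essential annuli that avoid $\phi_n(X)$, are pairwise non-homotopic in its complement, and have total modulus at least $\operatorname{mod}R-C$.
\end{lemma}

\begin{proof}
After a M\"obius change of coordinate, pass to a round annulus centered at $0$. Cut it along the circles through the points of $\phi_n(E)$. It suffices to show that, for each resulting annulus $\{r<|z|<r'\}$, the set $\phi_n(X)$ avoids $\{Cr<|z|<r'/C\}$.

Suppose there is no such $C$. After rescaling we obtain homeomorphisms $\varphi_j$, a non-trivial component $X_0$ of $X$, and points $z_j\to z$ in $X_0$ with $\varphi_j(z_j)=1$. At each point of $E$ the maps $\varphi_j$ tend to $0$ or $\infty$, and each value is taken at least twice.

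Choose M\"obius maps $M_j$ so that $\psi_j=M_j\circ\varphi_j$ sends three points of $E\cap X_0$ to $0,1,\infty$. Along a subsequence, $\psi_j$ converges to a univalent map $\psi$ near $X_0$. By symmetry, assume $\varphi_j\to0$ at two of the three points. Along a further subsequence, $M_j^{-1}\to0$ locally uniformly off one point $w$. Hence $\psi(z)=w$, and $\psi_j\to w$ at two distinct points of $E$. But $\psi_j$ is injective, and for large $j$ it maps any given neighborhood of $z$ over a fixed neighborhood of $w$. So both points equal $z$, a contradiction.
\end{proof}

\begin{lemma}\label{upper}
There is $C$ such that, for $n\ge1$ and every non-peripheral $\gamma$,
$$
m_{n+1}(\gamma)\le\sum_{\delta:\ m_n(\delta)>m_*}a(\gamma,\delta)\,m_n(\delta)+C .
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cut} with $X=Q^1$ to the collar of $\gamma$ at time $n+1$. Discard the annuli of modulus at most $m_*$. Each remaining annulus $R'$ is homotopic to a geodesic of $\hC\setminus\phi_{n+1}(Q^1)$ of length at most $\pi/\operatorname{mod}R'$. The local isometry $g_n$ maps this geodesic with some degree $e$ onto a simple closed geodesic $\delta$. So $m_*<\operatorname{mod}R'\le m_n(\delta)/e$. Distinct annuli give distinct preimage components, all homotopic to $\gamma$ rel $Q$. Summing proves the lemma.
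\end{proof}

The next proposition is essentially contained in \cite{Pi,ChJ}. We give a short proof in the present setting.

\begin{proposition}\label{bounded}
The set $\Gamma$ is a stable multi-curve, possibly empty. It consists of the irreducible obstructions contained in it and their non-peripheral iterated preimages. Moreover $\sup_n\sup_{\gamma\notin\Gamma}m_n(\gamma)<\infty$, and
\begin{equation}\label{rough}
m_{n+1}|_\Gamma=A\,m_n|_\Gamma+O(1).
\end{equation}
\end{proposition}

\begin{proof}
Short geodesics are disjoint, so $\Gamma$ is a multi-curve. It is stable by (\ref{arrow}).

By (\ref{arrow}) and (\ref{persist}), for every $M$ there is $M'$ with the following property. If one curve of an irreducible obstruction has $m_n\ge M'$, then all its curves have $m_j>M$ for all $j\ge n$. Take $M=m_*$. Since multi-curves have bounded size, only finitely many irreducible obstructions ever reach $M'$. Each of them either has $m_n$ bounded or lies in $\Gamma$. Thus
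\begin{itemize}
\item[$(*)$] $m_n$ is bounded, uniformly in $n$, on the union of all irreducible obstructions not contained in $\Gamma$.
\end{itemize}

Let $\Gamma'\subset\Gamma$ consist of the irreducible obstructions in $\Gamma$ and their non-peripheral iterated preimages. Suppose $s_n=\sup_{\gamma\notin\Gamma'}m_n(\gamma)$ is unbounded. Take times $n\to\infty$ with $s_n=\max_{j\le n}s_j$, and let $\Delta_n=\{\gamma\notin\Gamma'\,|\,m_n(\gamma)>m_*\}$. Along a subsequence, $A_{\Delta_n}$ is a constant matrix $A'$, and $m_{n-k}|_{\Delta_n}/s_n$ tends to a vector $\mathbf w_k$ for each $k\ge0$. In the maximum norm, $\|\mathbf w_k\|\le\|\mathbf w_0\|=1$. By (\ref{step}), all $\mathbf w_k$ have the same support.

Curves of $\Gamma'$ have no preimage in $\Delta_n$, and curves outside $\Gamma'\cup\Delta_n$ have $m_{n-k}\le K^km_*$. So Lemma~\ref{upper} gives $\mathbf w_k\le A'\mathbf w_{k+1}$. The restriction of $A'$ to the support therefore has spectral radius at least $1$. Hence $\Delta_n$ contains an irreducible obstruction on which $m_n\asymp s_n$. This contradicts $(*)$.

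So $s_n$ is bounded and $\Gamma'=\Gamma$. Now (\ref{rough}) follows from (\ref{lower}) and Lemma~\ref{upper}.
\end{proof}

In particular, every source block has $\lambda(B)\ge1$, and $\lambda_\gamma\ge1$ for all $\gamma\in\Gamma$.

\section{Limit maps on the pieces}

This section adapts to marked disks the decomposition of Pilgrim \cite{Pi2} and the limits studied by Selinger \cite{Se1} and Arfeux \cite{Ar}.

Let $Y$ be a domain bounded by finitely many disjoint Jordan curves. Collapse each complementary disk to a point, called a \emph{node}. This gives a sphere $\Sigma_Y$ and a projection $\pi_Y:\hC\to\Sigma_Y$.

Fix disjoint representatives of $\Gamma$ avoiding $\overline{D^+}$. A \emph{piece} $S$ is a component of $\hC\setminus\Gamma$. A \emph{pre-piece} $T$ is a component of $\hC\setminus f^{-1}(\Gamma)$. Put $Q_S=\pi_S(Q)$ and $Q^1_T=\pi_T(Q^1)$. These sets contain all the nodes. If $S=f(T)$, then $f$ induces a branched covering
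$$
f_T:\Sigma_T\to\Sigma_S,\qquad f_T^{-1}(Q_S)=Q_T^1,
$$
with critical values in $Q_S$. It sends nodes to nodes, with local degree equal to the degree of $f$ on the corresponding curve.

By Proposition~\ref{bounded}, the non-peripheral components of $f^{-1}(\Gamma)$ are, up to isotopy rel $Q$, parallel copies of the curves of $\Gamma$, and each curve occurs. The other components bound disks with at most one point of $Q$. So for each piece $S$ there is a unique pre-piece $\tS$ such that $\pi_{\tS}$ and $\pi_S$ identify the same points of $Q$. We regard $Q_S$ as a subset of $Q^1_{\tS}$. Nodes of $S$ are then nodes of $\tS$, and $D^+\cap S\subset\tS$. Put
$$
\tau S=f(\tS),\qquad f_S=f_{\tS}|_{Q_S}:Q_S\to Q_{\tau S},\qquad d_S=\deg f_{\tS}.
$$

For each piece choose three points of $F$ with distinct projections. For each pre-piece choose three such points of $F^1$, using the same triple for $\tS$ as for $S$. Let $\phi_n^Y$ be $\phi_n$ followed by the M\"obius map that sends the image of the triple of $Y$ to $0,1,\infty$. Put
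$$
g_n^T=\phi_n^{f(T)}\circ f\circ(\phi_{n+1}^T)^{-1}.
$$
In the next lemma $\mu_0$ may vary with $n$, provided $\|\mu_0\|_\infty$ stays away from $1$.

\begin{lemma}\label{limit}
Every sequence of times $n\to\infty$ has a subsequence along which the following holds for all pieces $S$ and pre-pieces $T$.
\begin{enumerate}
\item $\phi_n^S\to\Phi_S\circ\pi_S$ uniformly on $Q$, and $\phi_{n+1}^T\to\Psi_T\circ\pi_T$ uniformly on $Q^1$, where $\Phi_S$ and $\Psi_T$ are injective. The first convergence extends locally uniformly to $D^+\cap S$, and the extended $\Phi_S$ is still injective.
\item Away from the nodes, $g_n^T$ converges locally uniformly to a rational map $G_T$ of degree $\deg f_T$. On $Q^1_T$ we have $G_T\circ\Psi_T=\Phi_{f(T)}\circ f_T$, and the local degrees of $G_T$ and $f_T$ agree. All critical points of $G_T$ lie in $\Psi_T(Q_T^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
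(1) Let $(Y,X,E,\Delta)$ be $(S,Q,F,\Gamma)$ or $(T,Q^1,F^1,f^{-1}(\Gamma))$. By Proposition~\ref{bounded}, and since $g_n$ is a local isometry, the lengths of the curves of $\Delta$ tend to $0$. All other simple closed geodesics in the complement of the image of $X$ have lengths bounded below.

Pass to a subsequence that converges on $E$. Suppose $a,b\in E$ have the same limit and $\pi_Y(a)\ne\pi_Y(b)$. Then annuli of unbounded moduli separate them from two points $c,c'$ of the triple. By Lemma~\ref{cut}, a curve of $\Delta$ separates $\{a,b\}$ from $\{c,c'\}$. This is impossible, because $\pi_Y$ collapses one side of that curve.

The part of $X$ behind a node is separated from two points of the triple by a collar whose modulus tends to infinity. So its image shrinks to a point. Each non-trivial component of $X$ in $Y$ contains three points of $E$, so a subsequence converges to a univalent map near it. The limit is injective by the last argument in the proof of Lemma~\ref{cut}.

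(2) Let $S=f(T)$ and $a,b\in Q$. Write $f^*a$ for the divisor of preimages of $a$. Then
\begin{equation}\label{divisor}
(\pi_T)_*(f^*a-f^*b)=f_T^*(\pi_Sa)-f_T^*(\pi_Sb).
\end{equation}
This is clear at points of $T$. At a node it is the argument principle on the collapsed disk.

Apply (\ref{divisor}) to the triple of $S$. We can write $g_n^T=c_nR_n$ and $g_n^T-1=c_n'R_n'$, where $R_n$ and $R_n'$ converge off the nodes to rational functions $R$ and $R'$ with divisors given by the right side of (\ref{divisor}). These limits are non-constant and not proportional. The identity $c_nR_n-c_n'R_n'=1$ then shows that $c_n$ and $c_n'$ have finite non-zero limits. This defines $G_T$. Applying (\ref{divisor}) to arbitrary $a,b$ gives the fibers of $G_T$ over $\Phi_S(Q_S)$, with multiplicities. By the Riemann--Hurwitz formula there are no other critical points.
\end{proof}

We call such a subsequence \emph{convergent}. Along it, $\phi^S_{n+1}$ has the limit $\Phi_S'=\Psi_{\tS}|_{Q_S}$. Note that $\Psi_T$ determines $G_T$.

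The iterate $f^N$ has the same $\Gamma$ and the same pieces. The coordinates of distinct pieces degenerate with respect to each other, so the limit maps of $f^N$ on the pieces are the compositions of those of $f$. Hence the maps $\tau$ and $f_S$ for $f^N$ are obtained by composition, and the degrees $d_S$ multiply.

\begin{definition}
The map $f$ is \emph{reduced} if
\begin{itemize}
\item[(R1)] the maps $f_S$ induce an idempotent map on the finite set of components of $\bigsqcup_SQ_S$; in particular $\tau^2=\tau$;
\item[(R2)] for each block, the matrix that counts the components of $f^{-1}(\delta)$ homotopic to $\gamma$ is $(0)$, is $(1)$, or has all entries at least $3$.
\end{itemize}
\end{definition}

A primitive integer matrix other than $(1)$ has powers whose entries all tend to infinity. So some iterate of $f$ is reduced. Iterates of a reduced map are reduced.

Let $Z'$ and $Z$ be four-point subsets of two spheres. A branched covering between the spheres is a \emph{pillow covering} if its critical points are simple and the preimage of $Z$ is the disjoint union of $Z'$ and the critical set. This is the same as a covering of $(2,2,2,2)$ orbifolds.

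\begin{definition}
Let $f$ be reduced. A piece $S=\tau S$ is \emph{trivial} if $Q_S$ is finite and $d_S=1$. It is \emph{flat} if $Q_S$ is finite, $d_S\ge2$, and $f_{\tS}$ is a pillow covering with $Z'=Z\subset Q_S$. Otherwise it is \emph{rigid}. A piece $S\ne\tau S$ is \emph{rigid} if $\tau S$ is rigid.
\end{definition}

By (R1), $f_S$ is the identity when $S$ is trivial.

\section{Contraction on rigid pieces}

In this section $f$ is reduced, and $\mu_0$ ranges over a fixed segment of Beltrami coefficients vanishing on $Q$. Let $r_n$ be the supremum of $\exp(-m_n(\gamma))$ over this segment and over $\gamma\in\Gamma$, with $r_n=0$ if $\Gamma=\emptyset$. Then $r_n\to0$. By the collar estimate, the part of $\phi_n^S(Q)$ behind a node has diameter $O(r_n)$. We write $\chi$ for the spherical distance.

Let $S=\tau S$ be rigid. A \emph{tower} is a sequence $(\Phi_k,G_k)_{k\ge0}$ of limits of $(\phi^S_{n-k},g^{\tS}_{n-k-1})$ along one sequence $n\to\infty$. Thus $G_k\circ\Phi_k=\Phi_{k+1}\circ f_S$. The set of towers is shift invariant. It is sequentially compact by Lemma~\ref{limit} and a diagonal argument.

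Let $q_0$ be a meromorphic quadratic differential whose poles are simple and lie in $\Phi_0(Q_S)$. Put
$$
q_{k+1}=(G_k)_*q_k,\qquad\|q_k\|_*=\int_{\hC\setminus\Phi_k(Q_S)}|q_k| .
$$
These norms do not increase with $k$. The next lemma follows the contraction arguments of \cite{DH,BCT,ZJ}.

\begin{lemma}\label{push}
There are $N_0$ and $\theta<1$ such that $\|q_{N_0}\|_*\le\theta\|q_0\|_*$ for all towers and all $q_0$.
\end{lemma}

\begin{proof}
Suppose first that $S$ contains a disk $D_i$. Let $\Omega=\Phi_0((D^+\setminus\overline D)\cap S)$. Since $G_0(\Omega)\subset\Phi_1(Q_S)$,
$$
\|q_1\|_*\le\|q_0\|_*-\int_\Omega|q_0| .
$$
If the lemma fails for $N_0=1$, there are a convergent sequence of towers and differentials with $\|q_0\|_*=1$ and $\int_\Omega|q_0|\to0$. By normality and the identity theorem, these differentials tend to $0$ locally uniformly off the limit of $\Phi_0(Q_S)$. Their poles are simple, so by the maximum principle their mass near the isolated points also tends to $0$. Their mass near the disks is part of $\int_\Omega|q_0|$. Thus $\|q_0\|_*\to0$, a contradiction.

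Now suppose $Q_S$ is finite, so that $d_S\ge2$. Let $N_0=\sharp Q_S+4$. By compactness it suffices to exclude $\|q_{N_0}\|_*=\|q_0\|_*\ne0$. In that case, equality in the triangle inequality gives $G_k^*q_{k+1}=d_Sq_k$ for $k<N_0$. Let $Z_k\subset Q_S$ correspond to the poles of $q_k$. Then $Z_k$ is the set of non-critical preimages of $Z_{k+1}$. Counting preimages gives
$$
d_S\,\sharp Z_{k+1}\le\sharp Z_k+4(d_S-1),
$$
with equality only if all critical points are simple and map into $Z_{k+1}$. So $0\le\sharp Z_{k+1}-4\le(\sharp Z_k-4)/d_S$. Hence $G_k$ is a pillow covering for $\sharp Q_S\le k<N_0$.

A composition of three of these maps has degree greater than $4$, so all four points are critical values of it. Let $C_S\subset Q_S$ be the set of critical values of $f_{\tS}$. It follows that
$$
Z_{N_0-1}=C_S\cup f_S(C_S)\cup f_S^2(C_S)=Z_{N_0}.
$$
Then $S$ is flat, a contradiction.
\end{proof}

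\begin{proposition}\label{contract}
Let $T$ be a pre-piece with $f(T)$ rigid. Let $\phi^T_n$ and $\varphi_n^T$ come from two initial coefficients. Then $\sup_{Q^1}\chi(\phi_n^T,\varphi_n^T)\to0$. If $r_n\to0$ exponentially fast, then so does this supremum.
\end{proposition}

\begin{proof}
Join the two coefficients by a segment with parameter $t\in[0,1]$. All estimates below are uniform in $t$ and are for large $n$. Consider the vector fields
$$
V_n^T=(\partial_t\phi_n^T)\circ(\phi_n^T)^{-1},
$$
which vanish at $0,1,\infty$. We have $\bar\partial V_{n+1}^T=(g_n^T)^*\bar\partial V_n^{f(T)}$. So $\bar\partial V_n^T$ is uniformly bounded, and it vanishes on $\phi_n^T(D^+)$. By \cite{AB}, such a field $V$ has modulus of continuity $Cr\log(1/r)$, and its spherical norm is
$$
|V(x)|=\Big|\int q_x\,\bar\partial V\Big|,\qquad
q_x=\frac{x(x-1)}{\pi(1+|x|^2)}\,\frac{dz^2}{z(z-1)(z-x)} .
$$
The spherical density of $|q_x|$ is at most $C\sum_{w\in\{0,1,\infty,x\}}\chi(z,w)^{-1}$. So a disk of radius $r$ has $|q_x|$-mass at most $Cr$.

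Let $v_n^T$ be the supremum of $|V_n^T|$ over $\phi_n^T(Q^1)$ and over $t$. For a piece $S$ write $v_n^S=v_n^{\tS}$. It suffices to prove the stated decay for $v_n^T$.

\smallskip
\emph{Step 1.} Let $S$ be a piece and $V=V_n^S$. We construct a field $\widetilde V$ that equals $V$ on $\phi_n^S(Q)$. Near a disk, multiply $V$ by a fixed cut-off function supported in $D^+$ and transported by $\phi_n^S$. Near an isolated point or a node, choose a point $w\in\phi_n^S(Q)$ there, rotate it to $0$, and multiply the constant $V(w)$ by a cut-off function of fixed small scale. At a node, add $V-V(w)$ times a cut-off function of scale $Cr_n$.

Let $\mathcal E$ be the union of the disks of radius $O(r_n)$ that support these last terms. By Lemma~\ref{limit}(1) and the modulus of continuity,
$$
|\bar\partial\widetilde V|\le C_0v_n^S\ \text{ off }\mathcal E,\qquad
|\bar\partial\widetilde V|\le C_0\log(1/r_n)\ \text{ on }\mathcal E .
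$$
Also $\bar\partial\widetilde V=0$ on $\phi_n^S(D\cap S)$.

\smallskip
\emph{Step 2.} Let $g=g_n^T$ with $f(T)=S$ and $N=1$, or let $g=g_n^{\tS}\circ\cdots\circ g^{\tS}_{n+N-1}$ with $\tau S=S$ and $T=\tS$. Let $x\in\phi^T_{n+N}(Q^1)$. The poles of $g_*q_x$ are simple and lie in $\phi_n^S(Q)$, where $V=\widetilde V$. By Stokes' theorem,
$$
\int q_x\,g^*\bar\partial V=\int g_*q_x\,\bar\partial V=\int g_*q_x\,\bar\partial\widetilde V .
$$

We bound the contribution of $\mathcal E$. Rotate the center of one of its disks to $0$. Write $g$ as a quotient of homogeneous polynomials whose largest coefficient has modulus $1$. All limits of $g$ are non-constant, so the norm of the numerator is bounded below. Thus $\chi(g(z),0)\ge c_N\prod_j\chi(z,z_j)$, where the $z_j$ are the $d^N$ zeros. So $g^{-1}(\mathcal E)$ is covered by a bounded number of disks of radius $O(r_n^{1/d^N})$. With $\alpha=1/(2d^N)$ we obtain
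\begin{equation}\label{speed}
|V_{n+N}^T(x)|\le C_0\,v_n^S\int_{\hC\setminus\phi_n^S(D\cap S)}|g_*q_x|+C_Nr_n^\alpha ,
\end{equation}
where $C_0$ does not depend on $N$. In particular,
\begin{equation}\label{onestep}
v_{n+1}^T\le C\big(v_n^{f(T)}+r_n^{1/(2d)}\big).
\end{equation}

\smallskip
\emph{Step 3.} Let $S=\tau S$ be rigid and $N=jN_0+1$. Along a subsequence, $x\to x_\infty$, and $g$ converges off a finite set to $G=G_{N-1}\circ\cdots\circ G_0$ for some tower. Then $g_*q_x\to G_*q_{x_\infty}$ in $L^1$. To see this, remove small disks around the critical values of $G$ and the image of the finite set. Over the rest, $\deg G$ inverse branches of $g$ converge to those of $G$. These branches carry all but an arbitrarily small part of the mass of $q_x$.

The poles of $(G_0)_*q_{x_\infty}$ lie in $\Phi_1(Q_S)$. So Lemma~\ref{push} bounds the upper limit of the integral in (\ref{speed}) by $C\theta^j$. Fixing $j$ large, we get
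$$
v_{n+N}^S\le\tfrac12v_n^S+C_Nr_n^\alpha
$$
for all large $n$. This proves the decay for fixed rigid pieces. By (\ref{onestep}) it follows for all rigid pieces, and then for $T$.
\end{proof}

Apply the proposition to $\mu_0$ and $\mu_1$. Along every convergent sequence we get
\begin{equation}\label{same}
\Phi_S'=\Phi_S\qquad\text{for every rigid piece }S .
\end{equation}

\section{Upper bound from intersection numbers}

\begin{lemma}\label{cross}
Let $\gamma$ and $\delta$ be non-peripheral, and let $m$ be the modulus of the collar of $\delta$ at time $0$. Then $I_n(\gamma,\delta)\,(m_n(\gamma)-1)\le1/m$. In particular, $I_n(\gamma,\delta)\to0$ if $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Write $I=I_n(\gamma,\delta)$ and assume $I>0$. At time $n$ the preimages of the collar are disjoint annuli $R_j$, with cores $\delta_j$, degrees $e_j$ and moduli $m/e_j$. Give $R_j$ the flat metric of height $i(\gamma,\delta_j)/e_j$, and use the zero metric elsewhere. The total area is $I/m$. A curve homotopic to $\gamma$ crosses $R_j$ at least $i(\gamma,\delta_j)$ times, so its length is at least $I$. The extremal length of $\gamma$ is therefore at least $mI$. It is at most the reciprocal of the modulus of the collar of $\gamma$.
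\end{proof}

Let $\gamma$ be a curve that belongs to $\Gamma$ or lies in a piece. Consider the pairs $(W,Z)$ such that
\begin{itemize}
\item $W\supset\gamma$ is a component of the complement of a subset of $\Gamma$, and $Q\cap W$ is finite;
\item $Z\subset F$ has four points, two on each side of $\gamma$, and $\pi_W$ is injective on $Z$.
\end{itemize}
For each pair fix a curve $\delta\subset W\setminus Q$ whose intersection number with $\gamma$ rel $Z$ is $2$. These curves form a finite set $\mathcal D(\gamma)$, which we use for all iterates of $f$.

\begin{lemma}\label{pillow}
Let $(W,Z)$ and $\delta$ be as above, and let $\tW$ be a component of $f^{-N}(W)$. Suppose $f^N$ induces a pillow covering
$$
(\Sigma_{\tW},\pi_{\tW}Z)\to(\Sigma_W,\pi_WZ)
$$
of degree $\hat d$, and some preimage of $\gamma$ in $\tW$ is homotopic to $\gamma$. Then all preimages of $\gamma$ in $\tW$ have the same degree $e$ and are homotopic to $\gamma$ rel $Z$. Moreover $I_N(\gamma,\delta)\ge4e^2/\hat d$.
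\end{lemma}

\begin{proof}
Give $\Sigma_W$ a flat metric with cone angle $\pi$ at the four points. By isotopies rel these points, make $\gamma$ and $\delta$ closed geodesics. They then meet twice. The pulled back metric is of the same kind. The preimages of $\gamma$ are parallel closed geodesics, so they are homotopic and have equal lengths. This proves the first assertion.

Each of them meets the preimages $\delta_j$ of $\delta$ in $2e$ points in total. Closed geodesics form no bigons free of cone points, so they are in minimal position rel $Z$. Intersection numbers rel $Q$ are at least as large. Hence $\sum_ji(\gamma,\delta_j)\ge2e$. The degrees of the $\delta_j$ add up to $\hat d$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Lower bound for eigenvalue one}

In this section $f$ is reduced. We first compute the error term in (\ref{rough}), using cross-ratios in place of lengths.

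Let $\gamma\in\Gamma$ have adjacent pieces $S^-$ and $S^+$. Choose $a^\pm,b^\pm\in F$ on the same side of $\gamma$ as $S^\pm$, with $\pi_{S^\pm}(a^\pm)\ne\pi_{S^\pm}(b^\pm)$. Let $z_n=z_n^\gamma$ be $\phi_n$ followed by a M\"obius map such that $z_n(a^-)=0$ and $z_n(a^+)=\infty$. Put
$$
\ell_n(\gamma)=\log|z_n(b^+)/z_n(b^-)| .
$$
Then
\begin{equation}\label{ell}
\ell_n(\gamma)=2\pi m_n(\gamma)+O(1).
\end{equation}
Indeed, a round annulus in the collar gives the lower bound for $\ell_n$. Conversely, by Lemma~\ref{limit} the annulus $\{C|z_n(b^-)|<|z|<|z_n(b^+)|/C\}$ avoids $z_n(Q)$ and divides $Q$ as $\gamma$ does. Its modulus tends to infinity, so its core lies in $\Gamma$ and must be $\gamma$. This gives the upper bound.

Let $\gamma_1,\dots,\gamma_J$ be the components of $f^{-1}(\Gamma)$ homotopic to $\gamma$, ordered from $a^-$ to $a^+$. We call them the \emph{chain} of $\gamma$. They separate pre-pieces
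$$
T_0=\widetilde{S^-},\ T_1,\ \dots,\ T_{J-1},\ T_J=\widetilde{S^+}.
$$
We call $T_1,\dots,T_{J-1}$ \emph{intermediate}. Let $f$ map $\gamma_i$ to $\delta_i$ with degree $d_i$. Let $y_i^-$ and $y_i^+$ be the nodes of $T_{i-1}$ and $T_i$ given by $\gamma_i$. Choose $b_i\in F^1$ with $\pi_{T_i}(b_i)\ne\pi_{T_i}(a^\pm)$, taking $b_0=b^-$ and $b_J=b^+$. Put $\rho_i=z_{n+1}(b_i)$.

Along a convergent sequence we use the following local parameters on the limit spheres. At the nodes of $S^-$ and $S^+$ given by $\gamma$, they are the limits of $z_n(b^-)/z_n$ and $z_n/z_n(b^+)$. At $y_i^-$ and $y_i^+$, they are the limits of $\rho_{i-1}/z_{n+1}$ and $z_{n+1}/\rho_i$. In these parameters, the limit map at $y_i^\pm$ has the form
$$
\zeta\mapsto c_i^\pm\zeta^{d_i}+\cdots,\qquad c_i^\pm\ne0 .
$$

\begin{lemma}\label{recursion}
Along a convergent sequence,
$$
\ell_{n+1}(\gamma)=\sum_{i=1}^J\frac{\ell_n(\delta_i)+\log|c_i^-c_i^+|}{d_i}+o(1).
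$$
\end{lemma}

\begin{proof}
Fix $i$. By the symmetry $z\mapsto1/z$, assume $f(T_i)$ is on the $+$ side of $\delta_i$. Let $g=z_n^{\delta_i}\circ f\circ(z_{n+1}^\gamma)^{-1}$. By Lemma~\ref{limit}, for small fixed $\epsilon$ and large $n$, the annulus $|\rho_{i-1}|/\epsilon\le|z|\le\epsilon|\rho_i|$ avoids $z_{n+1}(Q^1)$. So $g$ has no zeros or poles there, and its winding number is $d_i$. The means of $\log|g|$ over the outer and inner circles therefore differ by
$$
d_i\log|\rho_i/\rho_{i-1}|+2d_i\log\epsilon .
$$
On these circles the rescaled maps converge to $G_{T_i}$ and $G_{T_{i-1}}$. So the same difference equals
$$
\ell_n(\delta_i)+\log|c_i^-c_i^+|+2d_i\log\epsilon+o(1).
$$
Divide by $d_i$ and sum over $i$, using $\ell_{n+1}(\gamma)=\log|\rho_J/\rho_0|$.
\end{proof}

The equality case below is related to the arguments of McMullen \cite[Appendix B]{Mc} and Selinger \cite{Se2}, in which equality in the Gr\"otzsch inequality forces a $(2,2,2,2)$ orbifold. Here it is applied to degenerate limits.

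\begin{lemma}\label{gain}
Let $B$ be a source block with $\lambda(B)=1$, and let $\vu$ be a positive left eigenvector of $A_B$. There is a bounded sequence $h_n$ such that $L_n=\vu\cdot\ell_n|_B-h_n$ has the following properties along every convergent sequence.
\begin{enumerate}
\item $L_{n+1}-L_n$ tends to a number $\omega\ge0$. This number depends on the sequence and on $x_0$ only through the limits $\Psi_T$ with $f(T)$ rigid.
\item If $\omega=0$, then for each $\gamma\in B$ there is $\delta\in\mathcal D(\gamma)$ with $I_1(\gamma,\delta)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $B$ is a source, the chain of a curve of $B$ maps into $B$. There are two cases in (R2).

\smallskip
\emph{Case 1: the counting matrix of $B$ is $(1)$.} Then $B=\{\gamma\}$, $J=1$ and $d_1=1$. Take $\vu=1$. By (R1), both nodes of $\gamma$ are fixed, and so are the pieces $S^\pm$. Lemma~\ref{recursion} gives
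$$
\ell_{n+1}(\gamma)-\ell_n(\gamma)\to\log|c_1^-|+\log|c_1^+| .
$$
Consider one side. Write $S$, $c$, $G=G_{\tS}$, $\Phi$ and $\Phi'$ for its data.

If $S$ is trivial, then $G$ is a M\"obius map with $G\circ\Phi'=\Phi$. It is the identity in our parameters, so $c=1$.

If $S$ is flat, let $q_\Phi$ be a quadratic differential of mass $1$ with simple poles at $\Phi(Z)$. Then $|G^*q_\Phi|=d_S|q_{\Phi'}|$. Let $j=1$ if the node lies in $Z$, and $j=0$ otherwise. Define $h(\Phi)$ by the expansion $|q_\Phi|\sim e^{(2-j)h(\Phi)}|\zeta|^{-j}|d\zeta|^2$ at the node. Comparing leading terms gives
$$
\log|c|=\frac{\log d_S}{2-j}+h(\Phi')-h(\Phi).
$$
The function $h$ is continuous on injective configurations of the finite set $Q_S$. Evaluate it at the $\phi_n^S$-images of fixed representatives of $Q_S$. By Lemma~\ref{limit} this gives a bounded sequence. Let $h_n$ be the sum of these sequences over the flat sides.

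If $S$ is rigid, then $\Phi'=\Phi$ by (\ref{same}), and $c\neq0$ is the multiplier of $G$ at the node. We claim $|c|>1$. If $d_S=1$, then $S$ contains disks, and by (R1) the M\"obius map $G$ sends one of them compactly into itself. The node is the other fixed point, so it is repelling. If $d_S\ge2$, then the compact set $\Phi(Q_S)$ contains the post-critical set of $G$. The node is isolated in it, and its disks lie in attracting basins. A non-critical attracting, parabolic or Cremer fixed point is accumulated by the post-critical set, and so is every boundary point of a Siegel disk \cite{Mi}. Hence the node is repelling.

So each side contributes a non-negative amount to $\omega$, which is zero only for a trivial side. If both sides are trivial, apply Lemma~\ref{pillow} with $W=S^-\cup\gamma\cup S^+$, $\tW=T_0\cup\gamma_1\cup T_1$, $Z=\{a^\pm,b^\pm\}$ and $\hat d=e=1$. This gives (2).

\smallskip
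\emph{Case 2: all entries of the counting matrix are at least $3$.} Take $h_n=0$. Call a node of a piece a \emph{$B$-node} if its curve lies in $B$. By (R1), every $B$-node maps to a fixed $B$-node. A fixed $B$-node has local degree at least $2$, since otherwise a diagonal entry of $A_B$ would exceed $1$. Trivial and flat pieces have no fixed critical point. So every piece adjacent to $B$ is rigid, and (\ref{same}) applies to it. We identify marked points with their positions on the limit spheres.

Let $s$ be a fixed $B$-node of $S$. It is a super-attracting fixed point of $G_{\tS}$ and is isolated in $\Phi_S(Q_S)$. The maximal B\"ottcher disk $U(s)$ contains no other point of $\Phi_S(Q_S)$, since the orbit of such a point would accumulate at $s$. So it contains no other critical value. By \cite[Theorem 9.3]{Mi}, it is the whole immediate basin.

Suppose $U(s)$ is defined, and $y$ is a node of a pre-piece $T$ with $f_T(y)=s$. Let $U(y)$ be the component of $G_T^{-1}(U(s))$ containing $y$. This defines $U$ first for the remaining $B$-nodes, and then for all nodes in the chains of $B$. Each $U(y)$ is a disk whose only marked point is $y$. In Riemann coordinates centered at the nodes, $G_T:U(y)\to U(s)$ is a power map. Distinct nodes on one sphere have disjoint disks.

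Let $R(y)$ be the conformal radius of $U(y)$ in the local parameter at $y$. For $\gamma\in B$ let $\varrho(\gamma)$ be the sum of $\log R$ over its two nodes. The power maps give
$$
\varrho(\delta_i)=\log|c_i^-c_i^+|+d_i\log\big(R(y_i^-)R(y_i^+)\big).
$$
By (\ref{same}), $\varrho(\gamma)=\log(R(y_1^-)R(y_J^+))$. So Lemma~\ref{recursion} becomes
$$
\ell_{n+1}|_B-A_B\,\ell_n|_B\to(A_B-1)\varrho+\eta,
$$
where
\begin{equation}\label{defect}
\eta(\gamma)=-\sum_{i=1}^{J-1}\log\big(R(y_i^+)R(y_{i+1}^-)\big).
\end{equation}
Thus $\omega=\vu\cdot\eta$.

On the sphere of an intermediate $T_i$, the two local parameters are $\zeta$ and $1/\zeta$. Lavrentiev's inequality \cite{Go} says that the conformal radii of disjoint simply connected domains at $0$ and $\infty$ have product at most $1$. Equality holds only for the two sides of a circle centered at $0$. Hence $\eta\ge0$, which proves (1).

Now suppose $\omega=0$. Then equality holds on every intermediate sphere. Let $s$ be a $B$-node of a piece $S$. Its curve has three preimages in one chain, and both nodes of the middle one lie on intermediate pre-pieces. So there is an intermediate $T$ such that, after scaling $\zeta$, the map $G_T$ sends $\{|\zeta|<1\}$ onto $U(s)$ and $\{|\zeta|>1\}$ onto $U(s')$ as power maps. Here $s'$ is a $B$-node of $S$.

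Let $e$ and $e'$ be the two degrees. The rational map $G_T$ is invariant under the rotations of orders $e$ and $e'$, so each of $e,e'$ divides the other. Thus $G_T(\zeta)=H(\zeta^e)$, where $H$ is rational and univalent on each side of the unit circle. The image of the circle misses $U(s)\cup U(s')$. There are two possibilities.
\begin{itemize}
\item If $s\ne s'$, then $H$ has degree $1$. In a suitable coordinate $z$, the nodes are $0$ and $\infty$, and the disks are the two sides of the unit circle. Put $q_S=dz^2/z^2$.
\item If $s=s'$, then $H$ has degree $2$, $H(0)=H(\infty)$, and both critical points lie on the circle. In a suitable coordinate, $s=\infty$ and $U(s)=\hC\setminus[-2,2]$. The points $\pm2$ are critical values, so they lie in $\Phi_S(Q_S)$. Put $q_S=dz^2/(z^2-4)$.
\end{itemize}
In both cases $U(s)\cup U(s')$ is dense. So $S$ has no other $B$-node, and $Q_S$ is finite.

Put $q_{\tS}=q_S$, and put $q_T=d\zeta^2/\zeta^2$ for intermediate $T$. On every disk $U$ these differentials equal $dw^2/w^2$ in the Riemann coordinate $w$. Hence, if $y$ is a chain node of $T$ with local degree $e$, then
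\begin{equation}\label{flat}
G_T^*\,q_{f(T)}=e^2q_T
\end{equation}
on $U(y)$, and so everywhere. Therefore all chain nodes of $T$ have the same degree. Comparing double poles shows that they are the only preimages of $B$-nodes. Comparing orders at the other points shows that $G_T$ is there a covering of orbifolds, with cone points of order $2$ at the simple poles.

Let $W$ be a component of $\hC\setminus(\Gamma\setminus B)$ that contains a curve of $B$. Each of its pieces has one or two $B$-nodes, so the pieces are arranged in a row. The two end pieces carry four simple poles. Represent these by a set $Z\subset F$. Let $\tW$ be the union of the chains of the curves of $B$ in $W$ and their pre-pieces. By (\ref{flat}), no boundary curve of $\tW$ maps into $B$. So $f$ maps $\tW$ properly onto a component of $\hC\setminus(\Gamma\setminus B)$. This component contains all of $B$, because $A_B$ is positive. Hence it is $W$.

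By (\ref{flat}) and Lemma~\ref{limit}(2), the induced map $\Sigma_{\tW}\to\Sigma_W$ is a pillow covering for $Z$, and all chain curves have the same degree $e$. Let $\hat d$ be the degree of this covering. Every curve of $B$ has $\hat d/e$ preimages in $\tW$, so every column of $A_B$ has sum $\hat d/e^2$. Since $\lambda(B)=1$, we get $\hat d=e^2$. Lemma~\ref{pillow} now gives (2).
\end{proof}

\begin{proposition}\label{growth}
There is $c>0$ such that $m_n(\gamma)\ge cn$ for all $\gamma\in\Gamma$ and all $n$.
\end{proposition}

\begin{proof}
By (\ref{step}) and (\ref{arrow}), it suffices to show, for each source block $B$, that $\max_Bm_n$ grows at least linearly along the multiples of some integer. If $\lambda(B)>1$, this follows from (\ref{rough}) and Lemma~\ref{linear}(3).

Let $\lambda(B)=1$ and $\gamma\in B$. The set $\mathcal D(\gamma)$ is finite. By Lemma~\ref{cross} there is $N$ such that $I_N(\gamma,\delta)<4$ for all $\delta\in\mathcal D(\gamma)$. The map $f^N$ is reduced and has $B$ as a source block with eigenvalue $1$. Apply Lemma~\ref{gain} to $f^N$. By part (2), every limit $\omega$ is positive. The lower limit of $L_{n+1}-L_n$ is attained along a convergent sequence, so it is positive. The claim follows from (\ref{ell}).
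\end{proof}

\begin{proposition}\label{source}
Let $B$ be a source block with $\lambda(B)=1$. Then $m_n|_B/n$ converges to a positive vector that does not depend on $x_0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{growth}, $r_n\to0$ exponentially fast. Let $f(T)$ be rigid. Proposition~\ref{contract}, applied to $\mu_0$ and $\mu_1$, shows that $\phi_n^T|_{Q^1}$ is a Cauchy sequence. By the same proposition its limit does not depend on $x_0$.

So the number $\omega$ in Lemma~\ref{gain} is the same for all convergent sequences and all $x_0$. Thus $L_{n+1}-L_n\to\omega$, and $\vu\cdot m_n|_B/n\to\omega/2\pi$ by (\ref{ell}). Proposition~\ref{growth} gives $\omega>0$. Finally, $(1-\Pi)\,m_n|_B$ is bounded by (\ref{rough}), where $\Pi=\lim A_B^n$. If $\mathbf v$ is the positive right eigenvector with $\vu\cdot\mathbf v=1$, then
\begin{equation}\label{slope}
\frac{m_n|_B}{n}\to\frac{\omega}{2\pi}\,\mathbf v .
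\end{equation}
\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose first that $f$ is reduced. The numbers $\lambda_\gamma$ and $k_\gamma$ are constant on each block $B$. We show, by induction along the arrows, that $m_n|_B/(n^{k_\gamma}\lambda_\gamma^n)$ has a positive limit, which is independent of $x_0$ when $\lambda_\gamma=1$.

For a source block this is Proposition~\ref{source} or Lemma~\ref{linear}(3).

Let $B$ not be a source. Let $(\lambda,k)$ be the lexicographically largest pair $(\lambda_\delta,k_\delta)$ among the curves $\delta\in\Gamma\setminus B$ with an arrow into $B$. Since $n^k\lambda^n\to\infty$, the induction hypothesis and (\ref{rough}) give
$$
m_{n+1}|_B=A_B\,m_n|_B+n^k\lambda^n(\vy+o(1)),\qquad\vy\ge0,\quad\vy\ne0 .
$$
By definition, the pair $(\lambda_\gamma,k_\gamma)$ for $\gamma\in B$ is
$$
(\lambda,k),\qquad(\lambda,k+1),\qquad\text{or}\qquad(\lambda(B),0),
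$$
according as $\lambda(B)$ is less than, equal to, or greater than $\lambda$. These are the three cases of Lemma~\ref{linear}, so the limit exists and is positive. If $\lambda_\gamma=1$, then $\lambda=1$ and one of the first two cases holds. The limit is then determined by $\vy$, which does not depend on $x_0$. This completes the induction.

For general $f$, choose $p$ such that $f^p$ is reduced. By \S2, its exponents are $\lambda_\gamma^p$ and $k_\gamma$. Applying the reduced case to the initial points $x_0,\dots,x_{p-1}$ gives (a). If $\lambda_\gamma=1$, these $p$ limits are equal, because the limit does not depend on the initial point. This gives (b). \qed

\begin{remark}\label{constant}
The constants $c_\gamma$ are given by (\ref{slope}) and Lemma~\ref{linear}. In Case 2 of Lemma~\ref{gain}, $\omega=\vu\cdot\eta$ with $\eta$ as in (\ref{defect}). In Case 1,
$$
l(\gamma,x_n)\sim\frac{2\pi^2}{n\log(\kappa^-\kappa^+)} .
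$$
Here $\kappa^\pm$ is $1$ for a trivial side, $d_S^{1/(2-j)}$ for a flat side, and the modulus of the multiplier at the node for a rigid side.

For example, for the formal mating of $z^2-1$ with itself, the iteration acts on the moduli space by $x\mapsto\sqrt x$, with $x\to1$ (see \cite{Ju}). So $l(\gamma,x_n)\sim2\pi^2/(n\log2)$. This agrees with the formula for the second iterate, whose limit map on each side is $z^2$ with the node at $1$.
\end{remark}

\begin{remark}
When $\lambda_\gamma>1$ the limits in (a) do depend on $x_0$. Replacing $x_0$ by $x_p$ divides them by $\lambda_\gamma^p$.
\end{remark}

\section{Proof of Theorem~\ref{char}}

If $\Delta\subset\Gamma$, then $I_n(\gamma,\delta)\to0$ by Lemma~\ref{cross}. The last sentence of the theorem will follow from Proposition~\ref{bounded}. So assume $\Delta\not\subset\Gamma$. We must find $\delta$ with $I_n(\gamma,\delta)\not\to0$.

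Since $\Delta$ is irreducible and $\Gamma$ is stable, $\gamma\notin\Gamma$. By stretching annuli around the curves of $\Delta$ we can make $\min_\Delta m_0$ as large as we like. So (\ref{persist}) gives
\begin{itemize}
\item[$(**)$] for every $M$ there is $x_0$ with $m_n(\gamma)\ge M$ for all $n$.
\end{itemize}
In particular $\gamma$ can be placed in a piece $S$. It has at least two points of $\pi_S(F)$ on each side.

Replace $f$ by a reduced iterate with $\gamma\to\gamma$. A preimage of $\gamma$ homotopic to $\gamma$ cannot lie behind a node of $\tS$. So it lies in $\tS$, and $\tau S=S$.

The piece $S$ is not rigid. Otherwise Lemma~\ref{limit} and Proposition~\ref{contract} would keep the points of $\pi_S(F)$ eventually a definite distance apart, with the same distance for all $x_0$. This contradicts $(**)$. The same argument applies to every iterate $f^N$. Let $\tS_N$ be the pre-piece of $f^N$ corresponding to $S$.

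If $S$ is trivial, Lemma~\ref{pillow} with $W=S$, $\tW=\tS_N$ and $\hat d=e=1$ gives a curve $\delta$ with $I_N(\gamma,\delta)\ge4$ for all $N$.

Otherwise $S$ is flat for every $f^N$, with degree $d_S^N$ and a four-point set $Z$, which we represent in $F$. Fix $x_0$ as in $(**)$ with $M$ large. There is $b>0$ such that the points of $\Phi_S(Q_S)$ are at least $b$ apart in every limit.

We claim that $\gamma$ has two points of $Z$ on each side when $N$ is large. At each time $n$ there is a round annulus $R_n$ of modulus $1$ in $\hC\setminus\phi_n^S(Q)$ homotopic to $\gamma$. Take a convergent sequence for $f^N$, with limit map $G$ and configurations $\Phi,\Phi'$. We may assume that $R_n$ converges to a round annulus $R$ of modulus $1$. The components of the preimage of the core circle of $R_n$ either shrink to nodes or converge to components of the $G$-preimage of the core circle of $R$. A component homotopic to $\gamma$ cannot shrink. So some component $R'$ of $G^{-1}(R)$ has two points of $\Phi'(Q_S)$ on each side.

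Suppose one side of $\gamma$ contains at most one point of $Z$. Then $G:R'\to R$ has degree at most $2$, so $\operatorname{mod}R'\ge1/2$. Essential curves in $R'$ have spherical length at least $b$, so its spherical area is at least $b^2/2$. On the other hand, $|G^*q_\Phi|=d_S^N|q_{\Phi'}|$ shows that its $|q_{\Phi'}|$-area is at most $2/d_S^N$. The spherical density of $|q_{\Phi'}|$ is bounded below in terms of $b$. For large $N$ this is a contradiction, and the claim follows.

Lemma~\ref{pillow} now applies. Let $e$ be the degree of the preimages of $\gamma$ in $\tS_N$. Fix an annulus around $\gamma$ in $S\setminus Q$, of modulus $m$ at time $0$. At time $N$, its $d_S^N/e$ preimages in $\tS_N$ have total modulus $m\,d_S^N/e^2$, and they are all homotopic to $\gamma$ rel $Z$. The points of $\phi_N^S(Z)$ stay a definite distance apart. So $d_S^N/e^2\le C$, with $C$ independent of $N$.

Hence $I_N(\gamma,\delta)\ge4/C$ for some $\delta\in\mathcal D(\gamma)$. Since $\mathcal D(\gamma)$ is finite, one $\delta$ serves for infinitely many $N$. For this curve $I_n(\gamma,\delta)\not\to0$. \qed

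\end{document}
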